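\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\pre}{\overleftarrow}
\newcommand{\post}{\overrightarrow}
\newcommand{\gs}{\overline{g}}
\newcommand{\tail}{\overline{\Pi}}
\newcommand{\Xp}{X^{\uparrow}}
\newcommand{\Xn}{X^{\downarrow}}
\newcommand{\rem}{\medskip\noindent\textbf{Remark.} }
\newcommand{\rems}{\medskip\noindent\textbf{Remarks.} }

\begin{document}
\title{\bf WILLIAMS' DECOMPOSITIONS FOR\\ ARBITRARY REAL L\'EVY PROCESSES}
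\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a real L\'evy process whose paths are not monotone. With no other assumption, we
decompose at its maximum the excursion of $X$ above its infimum. Duquesne did this for
oscillating processes that creep upwards and are regular for both half-lines. We prove that the
pre-maximum path is reversible and that, given the height $x$, it is the process conditioned to
stay positive and to cross $x$ with a vanishing overshoot. We also find a necessary and sufficient
condition for the height to have a density. The conditioning always converges at almost every
height. It converges at every height for a large class of processes, but in general it may diverge
on a dense $G_\delta$ set. The same method removes the assumptions from the first Williams'
theorem and from Bismut's decomposition.
\end{abstract}

\section{Introduction}

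Consider a real L\'evy process $X$ started at $0$, with L\'evy measure $\pi$, running supremum $S$
and running infimum $I$. We write $N$ for the measure of its excursions above the infimum and $N^*$
for that of its excursions under the supremum. In both cases the last jump of the excursion is
kept. Our only standing assumption is that \textbf{neither $X$ nor $-X$ is a subordinator};
otherwise no excursion above the infimum has a maximum. For a path $\om$ and $x>0$, put
$$H=\sup\om,\qquad \tau_x=\inf\{s\ge0:\om_s>x\},\qquad T_{-x}=\inf\{s\ge0:\om_s\le-x\}.$$
Let $\Xp$ and $\Xn$ be the process conditioned to stay positive and negative. Let $d^*$ be the
drift of the ascending ladder height process, and let $\tail$ be the tail of its L\'evy measure,
killing rate included.

Williams \cite{Wil} proved that a Brownian excursion of height $x$ consists of two independent
three-dimensional Bessel processes, run until they hit $x$ and put back to back. Chaumont
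\cite{Ch94,Ch96} treated L\'evy processes without negative jumps. For jumps of both signs, the most
general result known to us is Theorem 4.10 of Duquesne \cite{Du}. It has four assumptions: $0$ is
regular for both half-lines, $X$ oscillates, $\pi$ charges $(0,\infty)$, and $d^*>0$. It states
that
\begin{equation}\label{old}
N(H\in dx)=\frac1{d^*}\,N^*(T_{-x}<\infty)\,N(\tau_x<\infty,\ \om_{\tau_x}=x)\,dx,
\end{equation}
and that, given $H=x$, the pre-maximum path is $\Xp$ run until $\tau_x$ and conditioned on
$\Xp_{\tau_x}=x$. The first Williams' theorem and Bismut's decomposition \cite{Bis} are likewise
extended in \cite[Theorems 4.2 and 4.5]{Du} to processes with $d^*>0$. This condition means that
$X$ creeps upwards. It fails for all strictly stable processes with positive jumps and for all
symmetric processes without Gaussian part. For them, neither (\ref{old}) nor the conditioning has a
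meaning.

We remove all four assumptions. Let us describe the results. For $0<\eps<x$, set
\begin{equation}\label{Aell}
A_{x,\eps}=\{\tau_{x-\eps}<\infty,\ \om_{\tau_{x-\eps}}\le x\},\qquad
\ell(\eps)=d^*+\int_0^\eps\tail(r)\,dr .
\end{equation}
In Section 3 we glue two independent copies of $\Xp$, one of them reversed, to build a reversible
path measure $M$. Let $\mu$ be the distribution of the terminal value under $M$. Theorem
\ref{main} states that
$$N(H\in dx)=N^*(T_{-x}<\infty)\,\mu(dx),$$
and that the absolutely continuous part of $\mu$ has density
$\lim_{\eps\to0}N(A_{x,\eps})/\ell(\eps)$. For $\mu$-almost every $x$, the two parts of the
excursion are independent given $H=x$, and

\smallskip
-- the pre-maximum path is invariant under time reversal, and it is the limit in law, as
$\eps\to0$, of $\Xp$ run until $\tau_{x-\eps}$ and conditioned on $A_{x,\eps}$;

-- the law of the post-maximum path has an explicit density with respect to that of $\Xn$ run
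until $T_{-x}$.
\smallskip

\noindent Theorem \ref{first} gives the first Williams' theorem and Bismut's decomposition in the
same generality.

In Duquesne's theorem the height has a density, and the conditioning makes sense at every level.
Neither property holds in general. Theorem \ref{density} says exactly when the height has a
density: the condition is absolute continuity of the resolvent if $0$ is regular for $(0,\infty)$,
and absolute continuity of $\pi$ on $(0,\infty)$ if it is not. Theorem \ref{every} shows that, in
the regular case, the limits exist at every level under a mild condition on the positive jumps
alone. We do not claim that this condition is necessary. However, by Proposition \ref{counter},
convergence may fail on a dense $G_\delta$ set of levels even for a symmetric process with bounded
transition densities.

Several ingredients are known. The conditional independence of the two parts is an instance of a
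theorem of Millar \cite{Mil}, which does not identify the pre-maximum path or the law of the
height. D\'avila Felipe and Lambert \cite{DL} proved the reversibility of the pre-maximum path when
there are no negative jumps. Conditioning on a small gap at first passage was used by Chaumont
\cite{Ch96} under absolute continuity assumptions, by Foss and Puhalskii \cite{FP} in a stable
setting, and by Kyprianou, Rivero and \c{S}eng\"ul \cite{KRS} for subordinators with a continuous
potential density. The resolvent criterion has a counterpart for the law of $S_t$, due to Chaumont
\cite{Ch13}.

\section{Preliminary results.}

\subsection{Notation and basic facts.}

A \emph{finite path} is a c\`adl\`ag map $w:[0,\zeta]\to\RR$, with $0\le\zeta=\zeta(w)<\infty$. We
put $w_{0-}=0$ and count this value in $\sup w$ and $\inf w$. Thus a path may begin with a jump,
and a path with lifetime $0$ is just a real number. The null path with lifetime $0$ is denoted by
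$o$. The reversed path is
$$\wh w_s=w_\zeta-w_{(\zeta-s)-},\qquad 0\le s\le\zeta .$$
The concatenation $w\oplus w'$ equals $w$ on $[0,\zeta)$ and $w_\zeta+w'_{s-\zeta}$ for
$\zeta\le s\le\zeta+\zeta(w')$. Its reversal is $\wh{w'}\oplus\wh w$. If $A$ and $B$ are measures
on paths, $\wh A$ and $A\oplus B$ are the corresponding images of $A$ and $A\otimes B$. The
\emph{terminal measure} of $A$ is its image under $w\mapsto w_\zeta$.

Weak convergence refers to the Skorokhod distance
$$1\wedge\inf_\lambda\big(\|\lambda-\mathrm{id}\|_\infty\vee\|w-w'\circ\lambda\|_\infty\big),$$
where $\lambda$ ranges over the increasing bijections from $[0,\zeta(w)]$ onto $[0,\zeta(w')]$.
The finite paths then form a Polish space, on which reversal, concatenation, $\zeta$, $w_0$,
$w_\zeta$ and $\inf w$ are continuous.

The restriction of a finite or infinite path $\om$ to $[0,t]$ is $\om_{[0,t]}$. If $\om$ attains
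its supremum, as a value or as a left limit, let $\gs$ be the first time it does so. We then write
$\om=\pre\om\oplus\post\om$, where $\pre\om$ has lifetime $\gs$ and terminal value $\sup\om$.

\medskip
We take excursion theory from \cite[Chapters IV and VI]{Be}, with the following conventions. We
speak of the \emph{regular case} if $0$ is regular for $(0,\infty)$, and of the \emph{irregular
case} otherwise. The latter includes the compound Poisson processes.

Let $(g_j,d_j)$ be the maximal open intervals on which $S$ is constant. Put
$\om^j_s=X_{g_j+s}-S_{g_j}$ for $0\le s\le d_j-g_j$, and let $X^{(j)}$ be $X_{[0,g_j]}$ with its
terminal value replaced by $S_{g_j}$. In the regular case, $L^*$ is a continuous local time of
$S-X$ at $0$, and $N^*$ is the associated It\^o measure. In the irregular case, the strong Markov
property shows that $X_{\tau_c}>c$ on $\{\tau_c<\infty\}$ for each $c\ge0$. Then $dL^*$ is the
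counting measure of the strict ascending ladder times, time $0$ included, and $N^*$ is the law of
$X_{[0,\tau_0]}$. In both cases the compensation formula reads
\begin{equation}\label{comp}
\EE\Big[\sum_j\Phi(X^{(j)},\om^j)\Big]=(V^*\otimes N^*)(\Phi),\qquad\text{where}\quad
V^*(G)=\EE\int_{[0,\infty)}dL^*_t\,G(X_{[0,t]}).
\end{equation}
Here and below, test functionals are nonnegative and measurable.

The excursions above the infimum are those of $X-I$ away from $0$, and each of them ends on
entering $(-\infty,0]$. If $0$ is regular for $(-\infty,0]$, then $L$ is a continuous local time
of $X-I$ and $N$ is the It\^o measure. Otherwise $dL$ is a multiple of the counting measure of the
zeros of $X-I$, and $N$ is the inverse multiple of the law of the first excursion. We define $V$
from $L$ as $V^*$ was defined from $L^*$. The Markov property under $N$ takes the following form.

\medskip\noindent\textbf{(M)} Let $T$ be a positive constant, or $\tau_c$ with $c>0$. Under
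$N(\,\cdot\,;T<\zeta)$ and given $\om_{[0,T]}$, the excursion is distributed as
$\om_{[0,T]}\oplus X_{[0,T_{-y}]}$, where $y=\om_T$.

\medskip
By quasi-left-continuity, a.s. $X_s\wedge X_{s-}>-y$ for $s<T_{-y}$. Hence
$\om_s\wedge\om_{s-}>0$ on $(0,\zeta)$, $N$-a.e. Moreover $H<\infty$ if and only if
$\zeta<\infty$, $N$-a.e. For $x>0$, we put
$$\nu_x=N(\om_{[0,\tau_x]}\in\cdot\,;\tau_x<\infty),\qquad
n_x=N^*(\om_{[0,T_{-x}]}\in\cdot\,;T_{-x}<\infty),\qquad h^*(x)=n_x(1).$$
These measures are finite, and they are nonzero because $X$ is not monotone.

Lebesgue measure, restricted to the complement of the excursion intervals above the infimum, equals
$\chi\,dL$ for a constant $\chi\ge0$. We set
$$Q(G)=\chi G(o)+N\Big(\int_0^\zeta ds\,G(\om_{[0,s]})\Big),\qquad
W(G)=\int_0^\infty dt\;\EE[G(X_{[0,t]})],$$
and we define $\chi^*$ and $Q^*$ in the same way from $L^*$ and $N^*$. The next lemma is the
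classical splitting at the extrema \cite{GP}. When $0$ is regular for both half-lines, see
\cite[Proposition 2.3]{Du}, whose argument we follow.

\begin{lemma}\label{dual}
We have $W=V^*\oplus Q^*=V\oplus Q$, and $L$ can be normalized so that $\wh Q=V^*$. With this
normalization, $\chi=0$ and $\om_0=0$ $N$-a.e. in the regular case. In the irregular case,
$\chi=1$, $N(\om_0\in dr)=\un_{\{r>0\}}\pi(dr)$, and \textbf{(M)} also holds for $T=0$.
\end{lemma}

\begin{proof}
Cut $X_{[0,t]}$ at the first time of its supremum. If $t\in(g_j,d_j)$, the pieces are $X^{(j)}$
and $\om^j_{[0,t-g_j]}$. For almost every other $t$, they are $X_{[0,t]}$ and $o$. By
(\ref{comp}), the pair of pieces is distributed as $V^*\otimes Q^*$ under $W$. Cutting at the last
time of the infimum gives $V\otimes Q$ in the same way. Reversal preserves $W$ by the duality lemma
\cite[Lemma II.2]{Be}, and it exchanges the two cuts. Hence $\wh Q\otimes\wh V=V^*\otimes Q^*$. The
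four measures become finite after multiplication by $e^{-\zeta}$, so $\wh Q$ is a multiple of
$V^*$. We choose $L$ so that they are equal.

Then $\chi=V^*(\{o\})$, which is $0$ in the regular case and $1$ in the irregular case. The
excursions with $\om_0>0$ are initiated by the positive jumps that occur when $X_{t-}=I_{t-}$.
These jumps have compensator $\chi\,dL_t\,\pi(dr)$, and $X$ starts afresh after each of them.
Finally, in the irregular case $V^*$-almost every path other than $o$ ends with a positive jump,
so that $\om_0>0$ $N$-a.e.
\end{proof}

We keep this normalization. Since $V^*=\wh Q$, we have, for $V^*$-almost every $w$,
\begin{equation}\label{record}
w_0=0\qquad\text{and}\qquad w_s\vee w_{s-}<w_\zeta\quad\text{for }0\le s<\zeta .
\end{equation}
Let $\cU^*$ be the common terminal measure of $V^*$ and $Q$, and let $\cU$ be the image of $V$
under $w\mapsto-w_\zeta$. Both are Radon measures on $[0,\infty)$. The measure $\cU^*$ is the
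potential measure of the ascending ladder height subordinator. We denote the L\'evy measure of this
subordinator by $\Pi$, with the killing rate as an atom at $\infty$, so that
$\tail(r)=\Pi((r,\infty])$. In the irregular case, $d^*=0$ and $\Pi$ is the law of the first ladder
height. In the regular case the subordinator is strictly increasing, so $\cU^*$ has no atom.

Let $C_z=\{\tau_z<\infty,\ \om_{\tau_z}=z\}$. Let $\Gamma_z$ be the pre-supremum part of $X$
stopped just before $\tau_z$, or of the whole path if $\tau_z=\infty$.

\begin{lemma}\label{passage}
(i) For $z>0$, and also for $z=0$ in the irregular case,
$$\PP(\Gamma_z\in dw\,;C_z^c)=\tail(z-w_\zeta)\un_{\{w_\zeta\le z\}}V^*(dw).$$
For these $z$, $\PP(C_z)=0$ if $d^*=0$.

\noindent(ii) If $d^*>0$, then $\PP(C_z)\to1$ as $z\to0$, and
$d^*V^*=\int_0^\infty dz\,\PP(X_{[0,\tau_z]}\in\cdot\,;C_z)$.

\noindent(iii) In the regular case, for each $x>0$, the paths having a jump that ends at $x$ are
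negligible for $\PP$ and for $N$.
\end{lemma}

\begin{proof}
The formula in (i) is the compensation formula for the jump of the ladder height across $z$. The
assertions on $\PP(C_z)$ are Theorems III.4 and III.5 of \cite{Be}. The formula in (ii) is
obtained as in \cite[Lemma 2.1]{Du}: the ladder height maps $d^*du$ to Lebesgue measure on its
range $\{z:X_{\tau_z}=z\}$, and the ladder time corresponding to such a $z$ is $\tau_z$. For
(iii), the mean number of these jumps is the integral of $\pi(\{x-w_\zeta\})$ under $W$, or under
$Q$. It vanishes because the terminal measures of $Q$ and of $W=V\oplus Q$ have no atom.
\end{proof}

\subsection{The conditioned processes.}

Put $v(y)=\cU([0,y))$ and $v^*(y)=\cU^*([0,y])$, with $v=0$ on $(-\infty,0]$. The processes $\Xp$
and $\Xn$ are the Doob transforms of the excursion measures by these excessive functions: for
stopping times $T$,
\begin{equation}\label{htrans}
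\begin{aligned}
\EE\big[G(\Xp_{[0,T]});T<\zeta\big]&=N\big(G(\om_{[0,T]})\,v(\om_T);T<\zeta\big),\\
\EE\big[G(\Xn_{[0,T]});T<\zeta\big]&=N^*\big(G(\om_{[0,T]})\,v^*(-\om_T);T<\zeta\big).
\end{aligned}
\end{equation}
We take (\ref{htrans}) as the definition. For its agreement with the other constructions, see
\cite{Be93,CD} and \cite[Proposition 4.7]{Du}. If $X$ drifts to $-\infty$, then $\Xp$ has a finite
lifetime, possibly zero, and the same holds for $\Xn$ if $X$ drifts to $+\infty$.

On $A_{x,\eps}$ we have $v(x-\eps)\le v(\om_{\tau_{x-\eps}})\le v(x)$, and $v$ is left-continuous.
Therefore, whenever $N(A_{x,\eps})>0$ for all $\eps$,
\begin{equation}\label{TV}
\big\|\PP\big(\Xp_{[0,\tau_{x-\eps}]}\in\cdot\mid\Xp\in A_{x,\eps}\big)
-N\big(\om_{[0,\tau_{x-\eps}]}\in\cdot\mid A_{x,\eps}\big)\big\|_{\rm TV}
\xrightarrow[\eps\to0]{}0 .
\end{equation}

\section{Reversion formula for the ascents.}

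Call a finite path $w$ an \emph{ascent} if $w_\zeta>0$ and
$$w_s\vee w_{s-}<w_\zeta\quad\text{for }0\le s<\zeta,\qquad
w_s\wedge w_{s-}>0\quad\text{for }0<s\le\zeta .$$
The set $\cA$ of ascents is invariant under reversal, and it contains $\pre\om$ for $N$-almost
every excursion of finite height. View the restriction $\pi^+$ of $\pi$ to $(0,\infty)$ as a
measure on paths with lifetime $0$, and define
\begin{equation}\label{defM}
M=\chi\,\pi^++\frac{\un_{\cA}}{\zeta}\cdot\big(Q\oplus\wh Q\big),\qquad
\mu(dx)=M(w_\zeta\in dx).
\end{equation}
There is no division by zero, since $o$ is the only path with lifetime $0$ that $Q\oplus\wh Q$ may
charge.

\begin{theorem}\label{rev}
(i) We have $\wh M=M$ and
\begin{equation}\label{split}
N\big(G(\pre\om)D(\post\om);H<\infty\big)=\int M(dw)\,G(w)\,n_{w_\zeta}(D).
\end{equation}
(ii) For every $c>0$,
\begin{equation}\label{stop}
M(G\,;w_\zeta>c)=\int\nu_c(dw)\int V^*(dw')\,G(w\oplus w')\un_{\{\inf w'>-w_\zeta\}} .
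\end{equation}
(iii) We have $Q(\,\cdot\,;\sup w>0)\le M\oplus Q^*$.
\end{theorem}

\rems (i) By (\ref{split}), $\mu$ is a Radon measure on $(0,\infty)$. By (\ref{defM}),
\begin{equation}\label{mull}
\chi\pi^+\le\mu\ll\chi\pi^++\cU^**\cU^*.
\end{equation}
In particular $\mu$ has no atom in the regular case.

\noindent(ii) Let $Z$ be an independent copy of $\Xp$. By (\ref{htrans}), in the regular case
$$M(G)=\EE\int_0^{\zeta(\Xp)}\!\!\int_0^{\zeta(Z)}
\frac{(\un_\cA G)\big(\Xp_{[0,s]}\oplus\wh{Z_{[0,t]}}\big)}{(s+t)\,v(\Xp_s)\,v(Z_t)}\,dt\,ds .$$

\begin{proof}[Proof of Theorem \ref{rev}]
Each of $\pi^+$, $\cA$, $\zeta$ and $Q\oplus\wh Q$ is invariant under reversal, so $\wh M=M$.

Let $y>0$. If $T_{-y}<\infty$, then $T_{-y}\in[g_j,d_j)$ for exactly one $j$. Put $x=y+S_{g_j}$.
This index $j$ is characterized by the two conditions $\inf X^{(j)}>-y$ and
$T_{-x}(\om^j)<\infty$. The pre- and post-supremum parts of $\xi=X_{[0,T_{-y}]}$ are then
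$X^{(j)}$ and $\om^j_{[0,T_{-x}]}$. Hence (\ref{comp}) gives
\begin{equation}\label{fromy}
\EE\big[G(\pre\xi)D(\post\xi);T_{-y}<\infty\big]
=\int V^*(dw')\,G(w')\,n_{y+w'_\zeta}(D)\,\un_{\{\inf w'>-y\}} .
\end{equation}

Let $T$ be as in \textbf{(M)}, and write $\om=\om_{[0,T]}\oplus\xi$ on $\{T<\zeta<\infty\}$. The
path $\om_{[0,T]}\oplus\pre\xi$ is an ascent if and only if it equals $\pre\om$, and in that case
$\post\xi=\post\om$. Call this event $B_T$. Note that $w\oplus w'\in\cA$ implies
$\inf w'>-w_\zeta$ when $w_\zeta>0$ and $w'_0=0$. By \textbf{(M)} and (\ref{fromy}), we get
\begin{equation}\label{atT}
N\big(G(\pre\om)D(\post\om);B_T\big)
=\int\big[N(\om_{[0,T]}\in\cdot\,;T<\zeta)\oplus V^*\big](dw)\,\un_\cA(w)\,G(w)\,n_{w_\zeta}(D).
\end{equation}

Take first $T=t$. On $\{H<\infty\}$ we have $\{t<\gs\}\subset B_t\subset\{t\le\gs\}$. Integration
over $t>0$ gives
$$N\big(\gs\;G(\pre\om)D(\post\om);H<\infty\big)
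=\int\big[(Q-\chi\delta_o)\oplus V^*\big](dw)\,\un_\cA(w)\,G(w)\,n_{w_\zeta}(D).$$
The term $\chi\delta_o$ may be dropped. Indeed, in the irregular case $X$ is nonpositive on an
initial interval, so $V^*(\cA)=0$. Since $V^*=\wh Q$ and $\gs=\zeta(\pre\om)$, replacing $G$ by
$G\un_{\{\zeta>0\}}/\zeta$ proves (\ref{split}) on $\{\gs>0\}$.

The event $\{\gs=0\}$ is negligible in the regular case, because $\om_0=0$. In the irregular case,
apply \textbf{(M)} at time $0$. Given $\om_0=r$, the event $\{\gs=0\}$ becomes
$\{T_{-r}<\tau_0\}$, and $N^*$ is the law of $X_{[0,\tau_0]}$. So this event contributes
$\int\pi^+(dr)G(r)n_r(D)$, which completes the proof of (i).

Take next $T=\tau_c$, so that $B_T=\{c<H<\infty\}$. Compare (\ref{atT}) with (\ref{split}) for
$D=1$, and divide $G$ by $h^*(w_\zeta)$. This yields
$$M(\,\cdot\,;w_\zeta>c)=\un_\cA\cdot(\nu_c\oplus V^*).$$
For $\nu_c\otimes V^*$-almost every $(w,w')$, the path $w$ stays in $(0,c]$ on $(0,\zeta)$ and
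$w_\zeta\ge c$. Also $w_\zeta+w'_\zeta>c$, because $w'_\zeta>0$ in the regular case and
$w_\zeta>c$ in the irregular case. In view of (\ref{record}), $w\oplus w'$ is an ascent if and
only if $\inf w'>-w_\zeta$. This proves (ii).

Finally, \textbf{(M)} at $\tau_c$ gives
$$Q(G\,;\sup w>c)=\int\nu_c(dw)\int W(dw'')\,G(w\oplus w'')\un_{\{\inf w''>-w_\zeta\}}.$$
Write $W=V^*\oplus Q^*$ and keep the constraint only on the first factor. By (ii), the right side
is at most $(M\oplus Q^*)(G)$. Letting $c\to0$ gives (iii).
\end{proof}

We now condition on the terminal value. Choose probability kernels $M^x$ and $P^x$, carried by
$\{w_\zeta=x\}$, such that
$$M=\int_{(0,\infty)}\mu(dx)\,M^x,\qquad
V^*(\,\cdot\,;w_\zeta>0)=\int_{(0,\infty)}\cU^*(dx)\,P^x .$$

\begin{proposition}\label{limit}
Let $(\nn,k,K^x)$ stand for $(N,\mu,M^x)$ or for $(\PP,\cU^*,P^x)$. For $k$-almost every $x>0$, we
have $\nn(A_{x,\eps})>0$ for all $\eps$, and
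\begin{equation}\label{conv}
\nn\big(\om_{[0,\tau_{x-\eps}]}\in\cdot\mid A_{x,\eps}\big)\xrightarrow[\eps\to0]{}K^x
\qquad\text{weakly.}
\end{equation}
For Lebesgue-almost every $x>0$, $\nn(A_{x,\eps})/\ell(\eps)$ converges to the density at $x$ of
the absolutely continuous part of $k$. If $d^*>0$, then
\begin{equation}\label{creep}
k(dx)=\frac{\nn(C_x)}{d^*}\,dx,\qquad K^x=\nn(\om_{[0,\tau_x]}\in\cdot\mid C_x),
\end{equation}
and with these versions both limits hold at every $x$ such that $\nn(A_{x,\eps})>0$ for all
$\eps$.
\end{proposition}

\begin{proof}
Throughout, $\eps<x/2$ and $c=x-\eps$.

\emph{The case $d^*>0$.} For $\nn=\PP$, (\ref{creep}) is Lemma \ref{passage} (ii). For $\nn=N$,
insert that lemma in (\ref{stop}) and use \textbf{(M)}. This gives, for all $a>0$,
$$d^*M(G\,;w_\zeta>a)=\int_a^\infty dx\,N\big(G(\om_{[0,\tau_x]});C_x\big),$$
which is (\ref{creep}). Next, $C_x\subset A_{x,\eps}$, and the Markov property at $\tau_c$ gives
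$$\nn(C_x)\ge\nn(A_{x,\eps})\inf_{0\le z\le\eps}\PP\big(C_z,\ I_{\tau_z}>-x/2\big).$$
The infimum tends to $1$. Thus $\nn(A_{x,\eps})\to\nn(C_x)$, and $\nn(C_x)>0$ if all the
$\nn(A_{x,\eps})$ are positive. On $C_x$, we have $\tau_c\uparrow\tau_x$ by quasi-left-continuity
and regularity, and $\om$ is continuous at $\tau_x$ by Lemma \ref{passage} (iii). So
$\om_{[0,\tau_c]}\to\om_{[0,\tau_x]}$ on $C_x$. As $\ell(\eps)\to d^*$, both limits follow.

\emph{The case $d^*=0$.} Put
\begin{equation}\label{Keps}
K_{x,\eps}=\int_{(c,x]}k(dr)\,\tail(x-r)\,K^r
=\int\Pi(ds)\int_{(x-s\wedge\eps,\,x]}k(dr)\,K^r .
\end{equation}
We claim that the image of $K_{x,\eps}$ under $w\mapsto w_{[0,\tau_c]}$ is
\begin{equation}\label{image}
\theta(w_\zeta)\;\nn\big(\om_{[0,\tau_c]}\in dw\,;A_{x,\eps}\big),
\end{equation}
where $\theta(y)=\PP(\inf\Gamma_{x-y}>-y)$ if $\nn=N$, and $\theta=1$ if $\nn=\PP$. For $\nn=N$,
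this follows from (\ref{stop}) and from Lemma \ref{passage} (i) with $z=x-w_\zeta$. In the regular
case, the value $z=0$ is excluded by Lemma \ref{passage} (iii). For $\nn=\PP$ the argument is the
same, because the strong Markov property gives
$V^*(\,\cdot\,;w_\zeta>c)=\PP(X_{[0,\tau_c]}\in\cdot\,;\tau_c<\infty)\oplus V^*$.

For $y\in[c,x]$, the quantity $1-\theta(y)$ is at most $\PP(I_{\tau_\eps}\le-x/2)$ in the regular
case, and at most $\PP(\tau_0<\infty,\,X_{\tau_0}\le\eps)$ in the irregular case. Both bounds tend
to $0$. Consequently, \emph{for every $x>0$},
\begin{equation}\label{mass}
K_{x,\eps}(1)=(1+o(1))\,\nn(A_{x,\eps}),
\end{equation}
and the normalized measure (\ref{image}) differs by $o(1)$ in total variation from the left side
of (\ref{conv}).

Let $f$ be a bounded Borel function. For $k$-almost every $x$, all the intervals $(x-\delta,x]$
have positive $k$-measure, and the $k$-average of $f$ over them tends to $f(x)$ as $\delta\to0$.
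This is clear at the atoms of $k$. Elsewhere it is Lebesgue's differentiation theorem, after a
change of variable by the distribution function of $k$. The second expression in (\ref{Keps}) is a
mixture of such intervals, with $\delta\le\eps$. Take $f(r)=K^r(G)$, where $G$ runs over a
countable convergence determining family of bounded continuous functionals. We obtain, for
$k$-almost every $x$, that $K_{x,\eps}(1)>0$ and
\begin{equation}\label{average}
K_{x,\eps}/K_{x,\eps}(1)\longrightarrow K^x\qquad\text{weakly.}
\end{equation}
Similarly, $k((x-\delta,x])/\delta$ tends Lebesgue-a.e. to the density of the absolutely
continuous part of $k$. Since $\ell(\eps)=\int\Pi(ds)(s\wedge\eps)$, the ratio
$K_{x,\eps}(1)/\ell(\eps)$ has the same limit. By (\ref{mass}), so has
$\nn(A_{x,\eps})/\ell(\eps)$.

It remains to see that stopping at $\tau_c$ does not change the limit in (\ref{average}). We may
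assume that $K^x$ is carried by paths $w$ with $w_\zeta=x$ and $\sup w_{[0,t]}<x$ for $t<\zeta$.
By Skorokhod's representation, it suffices to prove the following: if $w^n\to w$, $c_n\to x$ and
$w^n$ ends above $c_n$, then $w^n_{[0,\tau_{c_n}]}\to w$. This is clear if $\zeta(w)=0$. Otherwise,
let $\lambda_n$ be time changes realizing the convergence, and put
$t_n=\lambda_n(\tau_{c_n}(w^n))$. The distance between $w^n_{[0,\tau_{c_n}]}$ and $w_{[0,t_n]}$
tends to $0$. Also $w_{t_n}\to x$, which forces $t_n\to\zeta$. If $w$ jumps at $\zeta$, it even
forces $t_n=\zeta$ for large $n$. In either case $w_{[0,t_n]}\to w$.
\end{proof}

\section{Applications.}

\subsection{The first Williams' theorem and Bismut's decomposition.}

Let $\sigma_x=\sup\{t<\zeta:\Xp_t\le x\}$, with $\sup\emptyset=0$. Let $Y_x$ be the path $\Xp$ on
$[0,\sigma_x]$, with terminal value $\Xp_{\sigma_x-}$.

\begin{theorem}\label{first}
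(i) For $\cU^*$-almost every $x>0$, weakly as $\eps\to0$,
$$\PP\big(X_{[0,\tau_{x-\eps}]}\in\cdot\mid A_{x,\eps}\big)\longrightarrow P^x,\qquad
\PP\big(Y_x\in\cdot\mid\Xp_{\sigma_x-}>x-\eps\big)\longrightarrow\wh{P^x}.$$
(ii) We have
$$N\Big(\int_0^\zeta ds\,G(\om_{[0,s]})\,D(\om_{s+\cdot}-\om_s)\Big)
=\int_{(0,\infty)}\cU^*(dx)\,\wh{P^x}(G)\,\EE\big[D(X_{[0,T_{-x}]})\big].$$
\end{theorem}

\rem If $d^*>0$, then $P^x$ is given by (\ref{creep}), and these are the identities of
\cite[Theorems 4.2 (i) and 4.5]{Du}. The reversal at $\sigma_x$ used in the proof is known under
additional assumptions; see \cite[Section 4.1]{Du} and Doney's version \cite{Do} of Tanaka's
construction. We give an argument that covers all cases.

\begin{proof}
Assertion (ii) follows from \textbf{(M)} and $Q=\wh{V^*}$. The first limit in (i) is (\ref{conv}).

For the second limit, it suffices to show that $Y_x$ has the law $\Lambda_x$ of $\wh{\Gamma_x}$,
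for $\cU^*$-almost every $x$. Indeed, condition $\Gamma_x$ to end above $x-\eps$. If $d^*=0$, its
law becomes the left side of (\ref{average}), by Lemma \ref{passage} (i). If $d^*>0$, the same
lemma shows that the conditioning events decrease to $C_x$ up to a null set, and
$\Gamma_x=X_{[0,\tau_x]}$ on $C_x$. In both cases the limit is $P^x$.

Neither $Y_x$ nor $\wh{\Gamma_x}$ jumps at its lifetime. So it is enough to show that, for a dense
set of $t>0$, both laws give to $G(w_{[0,t]})\un_{\{\zeta>t\}}$ the integral
\begin{equation}\label{target}
N\big(G(\om_{[0,t]})\,[v(\om_t)-v(\om_t-x)]\,;t<\zeta\big).
\end{equation}
In the regular case $\cU^*$ has no atom, so we may disregard a given countable set of values of
$\om_t$, for almost every $t$.

Consider $Y_x$, and let $y=\Xp_t$. If $y<x$, or if $y=x$ in the irregular case, then
$\sigma_x>t$. If $y>x$, then $\sigma_x>t$ means that $\Xp$ returns to $(0,x]$. The probability of
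this return, multiplied by $v(y)$, is
$$\EE\big[v(y+X_{T_{x-y}});T_{x-y}<\infty\big]=V(-y<w_\zeta\le x-y)=v(y)-v(y-x),$$
by the strong Markov property at the descending ladder time $T_{x-y}$. With (\ref{htrans}), this
gives (\ref{target}) for $Y_x$.

Consider now $\Lambda_x$. By \textbf{(M)} and $W=V\oplus Q$, for every Borel $F\ge0$,
\begin{gather*}
Q\big(G(w_{[0,t]})F(w_\zeta);\zeta>t\big)=N\big(G(\om_{[0,t]})\,\phi_F(\om_t);t<\zeta\big),\\
\phi_F(y)=\int_{[0,y)}\cU(ds)\int\cU^*(dr)\,F(y-s+r).
\end{gather*}
If $d^*=0$, then $\Lambda_x=F(w_\zeta)\cdot Q$ with $F(r)=\tail(x-r)\un_{\{r\le x\}}$. By Lemma
\ref{passage} (i), the inner integral equals $\un_{\{y-s\le x\}}$, except when $y-s=x$ in the
regular case. So $\phi_F(y)=v(y)-v(y-x)$, except for countably many $y$ in the regular case. This
gives (\ref{target}).

If $d^*>0$, Lemma \ref{passage} gives $\int f(x)\Lambda_x\,dx=F(w_\zeta)\cdot Q$ for Borel
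$f\ge0$, where
$$F(r)=d^*f(r)+\int_r^\infty f(x)\tail(x-r)\,dx .$$
Taking total masses, with $f$ translated, shows that the inner integral equals
$\int_{y-s}^\infty f(x)\,dx$. Thus $\phi_F(y)=\int f(x)[v(y)-v(y-x)]\,dx$. Let $G$ run over a
countable determining family. We obtain (\ref{target}) for Lebesgue-almost every $(x,t)$. This
suffices, since $\cU^*$ is then absolutely continuous.
\end{proof}

\subsection{The second Williams' theorem.}

Here is our main result. Recall that $X$ is any L\'evy process whose paths are not monotone.

\begin{theorem}\label{main}
(i) On $(0,\infty)$ we have $N(H\in dx)=N^*(T_{-x}<\infty)\,\mu(dx)$, with $\mu$ given by
(\ref{defM}). The absolutely continuous part of $\mu$ has density
\begin{equation}\label{dens}
m(x)=\lim_{\eps\to0}\frac{N(A_{x,\eps})}{\ell(\eps)}\qquad\text{for Lebesgue-almost every }x.
\end{equation}
(ii) For $\mu$-almost every $x$, the paths $\pre\om$ and $\post\om$ are independent under
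$N(\,\cdot\mid H=x)$. Moreover,

-- the law of $\pre\om$ is $M^x$, it is invariant under reversal, and
\begin{equation}\label{prelaw}
M^x=\lim_{\eps\to0}\PP\big(\Xp_{[0,\tau_{x-\eps}]}\in\cdot\mid\Xp\in A_{x,\eps}\big)
\qquad\text{weakly};
\end{equation}

-- the law of $\post\om$ is given by
$$N\big(D(\post\om)\mid H=x\big)
=\EE\Big[\frac{D(\Xn_{[0,T_{-x}]})}{h^*(x)\,v^*(-\Xn_{T_{-x}})}\,;\,T_{-x}<\zeta\Big].$$
\end{theorem}

\rems (i) If $d^*>0$, then (\ref{creep}) turns this statement into that of
\cite[Theorem 4.10]{Du}. The three other assumptions of that theorem are therefore unnecessary.

\noindent(ii) Let $X$ be strictly $\alpha$-stable with jumps of both signs, and put
$\rho=\PP(X_1>0)$. Rogozin \cite{Ro} showed that, for $0<y<x$, $\PP(y+S_{T_{-y}}>x)$ is the mass
of $[0,y/x]$ under the beta law with parameters $\alpha(1-\rho)$ and $\alpha\rho$. By
(\ref{fromy}), the density of $V^*(y+w_\zeta\in dx;\inf w>-y)$ is thus a function of $x$ times
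$v(y)(x-y)^{\alpha\rho-1}$. By (\ref{stop}), for each $c$ and almost every $x>c$, the law of
$w_{[0,\tau_c]}$ under $M^x$ has a density proportional to
$(x-w_{\tau_c})^{\alpha\rho-1}\un_{\{w_{\tau_c}<x\}}$ with respect to that of $\Xp_{[0,\tau_c]}$.

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{split}), the triple $(H,\pre\om,\post\om)$ is distributed on $\{H<\infty\}$ as
$\mu(dx)\,M^x(dw)\,n_x(dw')$. This gives the law of $H$ and the independence. It also shows that
the conditional laws are $M^x$ and $n_x/h^*(x)$. The latter has the stated form by (\ref{htrans}).
Reversal preserves $M$ and the terminal value, so it preserves $\mu$-almost every $M^x$. Finally,
(\ref{dens}) and (\ref{prelaw}) follow from Proposition \ref{limit} and (\ref{TV}).
\end{proof}

\subsection{Existence of a density for the height.}

Let $R(dx)=\int_0^\infty e^{-t}\,\PP(X_t\in dx)\,dt$ be the resolvent measure. It has the same null
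sets as the terminal measure of $W$.

\begin{theorem}\label{density}
(i) In the regular case, the law of $H$ under $N$ has no atom in $(0,\infty)$, and the following
are equivalent:

(a) $R$ is absolutely continuous;

(b) the law of $H$ is absolutely continuous on some interval $(0,\eta)$;

(c) the law of $H$ is equivalent to Lebesgue measure on $(0,\infty)$.

\noindent(ii) In the irregular case, the law of $H$ is absolutely continuous on $(0,\infty)$ if
and only if $\pi^+$ is.
\end{theorem}

\rem Here is an example of the type introduced by Orey \cite{Or}. Let $X$ have characteristic
exponent $\psi(\lambda)=\sum_{n\ge1}(1-\cos(\lambda/n!))$. This process is symmetric and is not
compound Poisson, so it satisfies all the assumptions of \cite[Theorem 4.10]{Du} other than
$d^*>0$. If $\lambda_j$ is $j!$ times the period of the cosine, then $\psi(\lambda_j)=O(j^{-2})$.
So the Fourier transform $1/(1+\psi)$ of $R$ does not vanish at infinity. Hence the law of $H$ has
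a nonzero singular continuous part in every interval $(0,\eta)$.

\begin{proof}[Proof of Theorem \ref{density}]
The law of $H$ has the same null sets as $\mu$ on $(0,\infty)$. We have already seen that $\mu$
has no atom in the regular case.

\emph{(a) implies (c).} By \textbf{(M)}, $\zeta\cdot Q\le Q\oplus W$, and $\zeta>0$ $Q$-a.e. Hence
$\cU^*\ll\cU^**R$ is absolutely continuous. By (\ref{mull}), so is $\mu$.

For the lower bound, fix $c>0$. Kill the ladder height process at the first excursion under the
supremum that reaches $-c/2$. This gives a killed subordinator. Its potential measure $\cU^*_c$ is
dominated by the terminal measure of $V^*(\,\cdot\,;\inf w>-c)$, so it is absolutely continuous.
By the resolvent equation, $\cU^*_c=\sum_{n\ge1}R_c^{*n}$, where $R_c$ is the $1$-potential
measure of this subordinator. Let $q$ be the minimum of $1$ and the density of $R_c$, and put
$f=\sum_{n\ge2}q^{*n}$. Then $\cU^*_c(dz)\ge f(z)\,dz$.

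Each term of this series is continuous. So $f$ is lower semicontinuous, and $O=\{f>0\}$ is an open
subset of $(0,\infty)$ that is stable under addition. Also $\inf O=0$, because $R_c$ charges every
interval $(0,\delta)$. It follows that $O=(0,\infty)$. Indeed, given $z>0$, take an interval
$J\subset O\cap(0,z)$ and a point $s\in O$ smaller than the length of $J$; then $z\in J+ns$ for
some $n$.

By (\ref{stop}),
\begin{equation}\label{lower}
\mu(dx)\ge f_c(x)\,dx,\qquad f_c(x)=\int\nu_c(dw)\,f(x-w_\zeta).
\end{equation}
The function $f_c$ is lower semicontinuous by Fatou's lemma. Since $\om_{\tau_c}\to0$ $N$-a.e. as
$c\to0$, each $x>0$ satisfies $f_c(x)>0$ for some $c$. This proves (c), and (c) clearly implies
(b).

\emph{(b) implies (a).} We have $\sup w>0$ $Q$-a.e., and $Q^*$ is carried by nonpositive paths. By
Theorem \ref{rev} (iii), the terminal measure of $Q(\,\cdot\,;\sup w<\eta)$ is dominated by a
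convolution having $\un_{(0,\eta)}\cdot\mu$ as a factor. It is thus absolutely continuous. As
$W=V\oplus Q$, the same holds for the terminal measure of $W(\,\cdot\,;\sup w-\inf w<\eta)$. Let
$\sigma=\inf\{t:|X_t|>\eta/3\}$, and let $E$ be a Lebesgue-null set. We have shown that
$$\EE\int_0^\sigma\un_E(y+X_t)\,dt=0\qquad\text{for every }y\in\RR .$$
The successive iterates of $\sigma$ tend to infinity. The strong Markov property at these times
gives $R(E)=0$.

\emph{Proof of (ii).} The condition is necessary because $\mu\ge\pi^+$. Conversely, Lemma
\ref{dual} gives $Q\le\delta_o+\pi^+\oplus W$. If $\pi^+$ is absolutely continuous, then so is
$\cU^*$ on $(0,\infty)$, and we conclude by (\ref{mull}).
\end{proof}

\subsection{Conditioning at every level.}

We introduce a condition that involves only the positive jumps.

\medskip\noindent\textbf{Condition (B)}: $\pi^+$ has a density $p$, and
$r\,p(r)/\big(1+\pi((r,\infty))\big)$ is bounded on $(0,b]$ for every $b>0$.

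\medskip
It holds if $p$ is locally bounded on $(0,\infty)$ and comparable near $0$ to a regularly varying
function, because then $rp(r)\le C\int_r^{2r}p(s)\,ds$ for small $r$. This covers the stable,
tempered stable and normal inverse Gaussian processes.

\begin{theorem}\label{every}
Assume that $0$ is regular for $(0,\infty)$, and that $d^*>0$ or \textbf{(B)} holds. Then $\mu$ is
equivalent to Lebesgue measure, and its density $m$ and the kernel $M^x$ can be chosen so that
(\ref{dens}) and (\ref{prelaw}) hold for every $x>0$. When $d^*=0$, this $m$ is positive and
continuous, and $x\mapsto M^x$ is weakly continuous.
\end{theorem}

\begin{proof}
If $d^*>0$, then $\mu$ is absolutely continuous by (\ref{creep}). By Theorem \ref{density},
$N(A_{x,\eps})\ge N(x-\eps<H\le x)>0$ for all $x$ and $\eps$. The last assertion of Proposition
\ref{limit} and (\ref{TV}) give the result.

Assume now $d^*=0$ and \textbf{(B)}. Fix $0<a<b$ and put
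$$B=\int_a^b dc\;\nu_c(\,\cdot\,;w_\zeta\le b).$$
We first show that the terminal measure of $B$ has a bounded density $\beta$. By \textbf{(M)} at
$\tau_{c/2}$ and Lemma \ref{passage}, $N(C_c)=0$ for all $c>0$. The compensation formula for the
jumps therefore gives
$$\nu_c(w_\zeta\in dy)=\un_{\{y>c\}}\Big(\int Q(dw)\,\un_{\{\sup w\le c\}}\,p(y-w_\zeta)\Big)dy .$$
The levels $c$ with $\sup w\le c<y$ form an interval of length at most $y-w_\zeta$. Thus $\beta$
exists, it vanishes outside $(a,b]$, and for $a<y\le b$,
\begin{align*}
\beta(y)&\le\int Q(dw)\,\un_{\{\sup w<y\}}\,(y-w_\zeta)\,p(y-w_\zeta)\\
&\le C\int Q(dw)\,\un_{\{\sup w<y\}}\big[1+\pi((y-w_\zeta,\infty))\big]
\le C\big[\cU^*([0,b])+N(\tau_a<\infty)\big].
\end{align*}
The last step uses the compensation formula again, for the jump across $y$.

Integrate (\ref{stop}) over $c\in(a,b)$. If $G$ vanishes outside $\{a<w_\zeta<b\}$, we get
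\begin{equation}\label{smooth}
M\big((w_\zeta-a)\,G\big)=\int B(dw)\int V^*(dw')\,G(w\oplus w')\un_{\{\inf w'>-w_\zeta\}} .
\end{equation}
Hence $\mu$ is absolutely continuous on $(a,b)$, and so on $(0,\infty)$. By Theorem \ref{density}
and its proof, $\mu$ is equivalent to Lebesgue measure and $\cU^*$ is absolutely continuous.

We may therefore disintegrate according to the terminal value,
$$B=\int dy\,B_y,\qquad V^*(\,\cdot\,;w_\zeta\le b)=\int dz\,V^*_z,$$
with $B_y(1)$ bounded and $V^*_z(1)$ integrable. Put $J_x=\int dy\,B_y\otimes V^*_{x-y}$. For
Borel sets $E$ and $E'$, the function $x\mapsto J_x(E\times E')$ is the convolution of a bounded
function with an integrable one, so it is continuous. Every open set of pairs of paths is an
increasing limit of finite disjoint unions of such rectangles. Its $J_x$-measure is thus lower
semicontinuous in $x$. As the total mass is continuous, $x\mapsto J_x$ is weakly continuous.

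For $a<x<b$, define
$$M_x(G)=\frac1{x-a}\int J_x(dw,dw')\,G(w\oplus w')\un_{\{w_\zeta+\inf w'>0\}} .$$
Under $J_x$ we have $w_\zeta+w'_\zeta=x$, and the second marginal of $J_x$ is at most
$\|\beta\|_\infty V^*$. Therefore
$$J_x(w_\zeta+\inf w'=0)\le\|\beta\|_\infty\,V^*(w_\zeta-\inf w=x)
=\|\beta\|_\infty\,Q(\sup w=x)=0,$$
by Theorem \ref{rev} (iii) and $\mu(\{x\})=0$. By the continuous mapping theorem, $x\mapsto M_x$
is weakly continuous. The marginals of $J_x$ are absolutely continuous with respect to $B$ and
$V^*$. So, as in the proof of (\ref{stop}), $M_x$ is carried by ascents ending at $x$.

By (\ref{smooth}), $M=\int M_x\,dx$ on $\{a<w_\zeta<b\}$. By continuity, the kernels obtained from
different intervals $(a,b)$ agree where both are defined. Thus $m(x)=M_x(1)$ is a continuous
density of $\mu$ on $(0,\infty)$. It is positive by (\ref{lower}), since $f_c$ is lower
semicontinuous. Put $M^x=M_x/m(x)$. By continuity, (\ref{average}) and the convergence
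$K_{x,\eps}(1)/\ell(\eps)\to m(x)$ now hold for every $x$. The rest of the proof of Proposition
\ref{limit} applies at any such $x$, and (\ref{TV}) completes the proof.
\end{proof}

Our last result shows that ``almost every'' cannot be replaced by ``every'' in (\ref{prelaw}),
even when the law of $H$ is equivalent to Lebesgue measure.

\begin{proposition}\label{counter}
Let $X=Y+Z$, where $Y$ is symmetric stable with index $1/3$, and $Z$ is an independent symmetric
compound Poisson process whose L\'evy measure charges every nonzero rational number. For every $x$
in a dense $G_\delta$ subset of $(0,\infty)$, the conditional laws in (\ref{prelaw}) have no weak
limit.
\end{proposition}

\begin{proof}
For $t>0$, $X_t$ has a bounded density. So $N(A_{x,\eps})>0$ by Theorem \ref{density}, and by
(\ref{TV}) we may work under $N$. Let $r>0$ be rational and let $\eta>0$. Take
$$0<\delta<1\wedge(r/4),\qquad x\in(r+2\delta,r+3\delta),\qquad\eps=4\delta .$$
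The positive constants $c_i$ below depend on $r$ and $\eta$, but not on $\delta$ or $x$.

By scaling, with probability at least $c_1\delta^{1/3}$, we have $|Y|\le\delta$ on
$[0,\delta^{1/3}]$ and $Z$ makes exactly one jump in this time interval, of size $r$. On this
event, $X-I$ is at most $2\delta<x-\eps$ before the jump, and it lands in
$[r,r+2\delta]\subset(x-\eps,x]$. Thus an excursion that starts before time $1$ belongs to
$A_{x,\eps}$, and
$$\EE[L_1]\,N(A_{x,\eps})\ge c_1\delta^{1/3}.$$

On $A_{x,\eps}$, with conditional probability at least $c_2$, the excursion remains within
$\delta$ of $\om_{\tau_{x-\eps}}$ during a time $\delta^{1/3}$ after $\tau_{x-\eps}$. During this
time it lies in $J=[r-3\delta,r+4\delta]$ and has never exceeded $2r$. Hence
\begin{align*}
c_2\,\delta^{1/3}N(A_{x,\eps};\tau_{x-\eps}>\eta)
&\le\int_\eta^\infty dt\,N(t<\zeta,\ \om_{t-\eta}\le2r,\ \om_t\in J)\\
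&\le\cU^*([0,2r])\,\sup_y\PP(y+X_\eta\in J)\le c_3\,\delta .
\end{align*}
Together, these two estimates give
$$N(\tau_{x-\eps}>\eta\mid A_{x,\eps})\le c_4(r,\eta)\,\delta^{1/3}.$$

Let $O_n$ be the union of the intervals $(r+2\delta,r+3\delta)$ over all $r$ and $\delta$ as above
such that $\delta<1/n$ and $c_4(r,1/n)\,\delta^{1/3}<1/n$. This set is open and dense in
$(0,\infty)$, so $\bigcap_nO_n$ is a dense $G_\delta$ set by Baire's theorem. For $x$ in this set,
there is a sequence $\eps_n\to0$ along which the lifetime of the conditioned path tends to $0$ in
probability. These paths start at $0$ and end in $[x-\eps_n,x]$. A weak limit would be carried by
paths with $\zeta=0$, $w_0=0$ and $w_\zeta=x$, and there is no such path.
\end{proof}

\end{document}
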